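\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of finite presentation]{A short proof that the tame fundamental group is finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth connected variety over an algebraically closed field of characteristic $p>0$. Esnault, Shusterman and Srinivas showed that the tame fundamental group of $X$ is finitely presented if $X$ has a good compactification. We give a simpler proof. The estimate at $p$ is reduced to constant coefficients, and then to the fact that a nonzero $2$-form on a tame cover of a surface cannot vanish to high order at every point of a fibre. As a complement, we remove the hypothesis on the compactification.
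\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of a finiteness theorem for fundamental groups in positive characteristic.

A profinite group is called finitely presented if it is the quotient of a free profinite group of finite rank by the normal subgroup generated by finitely many elements. Here and below, generation is meant topologically. The \'etale fundamental group of a complex variety is finitely presented for topological reasons. Over an algebraically closed field $k$ of characteristic $p>0$, which we now fix, wild ramification prevents even $\pi_1(\mathbb A^1)$ from being finitely generated, and one passes to the tame quotient.

Let $X$ be a smooth connected variety over $k$. The group $\pi_1^t(X)$ classifies the \emph{tame covers} of $X$, that is, the finite \'etale covers whose pullback to every smooth curve is tamely ramified at infinity. A \emph{good compactification} of $X$ is a smooth projective compactification $\bar X$ whose boundary $D=\bar X\setminus X$ is a normal crossings divisor, possibly empty. When there is one, a finite \'etale cover is tame exactly when it is tamely ramified at the generic points of $D$ \cite[Theorem~4.4]{KS10}.

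The result we reprove is \cite[Theorem~1.1]{ESS22}.

\begin{thm}[Esnault--Shusterman--Srinivas]\label{thm:main}
If a smooth connected variety $X$ over $k$ has a good compactification, then $\pi_1^t(X)$ is finitely presented.
\end{thm}

The case of projective curves is due to Shusterman \cite{Shu22}. The corresponding statement for the maximal prime-to-$p$ quotient is due to Mich\`ele Raynaud \cite[Expos\'e~II]{SGA7} and Orgogozo \cite{Org03}. The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{ESS22}, which is also presented in \cite[Lecture~4]{Esn23}. The extensions to singular schemes in \cite{LSS24} and \cite[Theorem~2.6.3]{AHLS26} take the theorem as an input.

For arbitrary varieties, finite presentation is recorded as an open question in \cite[Introduction]{AHLS26}. In the last section, which plays no role in the proof of Theorem~\ref{thm:main}, we deduce the smooth case.

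\begin{thm}\label{thm:smooth}
The group $\pi_1^t(X)$ is finitely presented for every smooth connected variety $X$ over $k$.
\end{thm}

\medskip

We turn to the method. As in \cite{ESS22}, everything rests on the following criterion \cite[Theorem~0.3]{Lub01}.

\begin{thm}[Lubotzky]\label{thm:lub}
A finitely generated profinite group $\pi$ is finitely presented if and only if, for some constant $C$, the inequality $\dim H^2(\pi,M)\le C\dim M$ holds for all primes $\ell$ and all finite $\F_\ell[\pi]$-modules $M$.
\end{thm}

We also follow \cite{ESS22} in passing to a surface, in comparing $H^2(\pi,M)$ with the \'etale cohomology of $X$ or of $\bar X$, and in using Deligne's formula for the Euler characteristic when $\ell\ne p$. The simplification lies in the two remaining steps, the proof of the comparison and the estimate at $p$. Both can be carried out on the regular representations $M=\F_\ell[G]$ of the finite quotients $G$ of $\pi$, which means with constant coefficients on the covers of $X$.

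In \cite{ESS22} the comparison is proved twice: by Hochschild--Serre spectral sequences for $\ell\neq p$, and by equivariant cohomology in a tower of covers for $\ell=p$. Here one dimension shift treats all primes (Proposition~\ref{prop:comp}).

For the estimate at $p$, the authors of \cite{ESS22} attach to each $M$ a vector bundle with Frobenius and an Artin--Schreier sequence. They analyse this bundle along $D$, and bound its $H^2$ by Serre duality and restriction to two auxiliary curves. We retain Serre duality and the ordinary Artin--Schreier sequence, but need neither the bundle nor the curves. On a projective surface, $H^2$ is right exact on $p$-torsion sheaves. So it suffices to bound the number of \emph{generators} of the $k[G]$-module $H^2(\bar Y,\sO_{\bar Y})$, for the tame $G$-covers $\bar Y\to\bar X$. This follows from the fact that the multiplicity of a projective curve at a point is at most its degree (Proposition~\ref{prop:gen}).

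The dimension shift, and the description of a right exact functor as a tensor product (Eilenberg--Watts), are standard homological algebra. The coherent cohomology of a cover was studied as a $k[G]$-module by Nakajima \cite{Nak84}, and Borne \cite{Bor04} applied such modules to fundamental groups of curves.

\section{Reduction to the cohomology of an affine surface}\label{sec:red}

In this section we replace the group cohomology in Theorem~\ref{thm:lub} by the \'etale cohomology of a surface. Let $X$ be as in Theorem~\ref{thm:main}. After blowing up strata of $D$ we may assume that $D$ has strict normal crossings. We fix a projective embedding of $\bar X$, and recall two facts.

\begin{itemize}
\item[(A)] \emph{Abhyankar's lemma} \cite[XIII, 5.2, 5.3]{SGA1}. Let $Y\to X$ be a tame Galois cover with group $G$, and let $\bar Y$ be the normalization of $\bar X$ in $k(Y)$. The stabilizer in $G$ of any closed point of $\bar Y$ has order prime to $p$.
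\item[(L)] \emph{The Lefschetz theorem} \cite[Theorem~1.1]{EK16}, \cite[X]{SGA2}. For a general hyperplane section $A$ of $\bar X$, the map $\pi_1^t(A\cap X)\to\pi_1^t(X)$ is surjective if $\dim X\ge2$ and bijective if $\dim X\ge3$.
\end{itemize}
By (L) and Grothendieck's theorem for curves \cite[XIII, 2.12]{SGA1}, the group $\pi_1^t(X)$ is finitely generated.

\begin{lem}\label{lem:surface}
It is enough to prove Theorem~\ref{thm:main} for affine surfaces.
\end{lem}

\begin{proof}
Let $d=\dim X$. If $d>2$, use (L) to replace $X$ by a surface. If $d<2$, replace $X$ by $X\times\mathbb P^{2-d}$, which has the same finite \'etale covers and hence the same tame ones. Now let $X$ be a surface and $A$ a general hyperplane section of $\bar X$. Then $U=X\setminus A$ is affine, with good compactification $\bar X$. By purity of the branch locus, $\pi_1^t(X)$ is the quotient of $\pi_1^t(U)$ by the normal closure of an inertia group at the generic point of $A$. This tame inertia group is procyclic, so only one relation is added.
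\end{proof}

Write $\pi=\pi_1^t(X)$. Fix a prime $\ell$, and put
\[
Z=X\ \text{ if }\ell\ne p,\qquad Z=\bar X\ \text{ if }\ell=p.
\]
Let $j\colon X\to Z$ be the inclusion. A discrete $\F_\ell[\pi]$-module $M$, finite or not, defines an \'etale sheaf $\underline M$ on $X$. We set
\[
T^i(M)=H^i(Z,j_*\underline M).
\]
These functors commute with filtered colimits, and $T^0(M)=M^\pi$. They come with long exact sequences, because $M\mapsto j_*\underline M$ is exact. Indeed, this is clear for $\ell\ne p$. For $\ell=p$, the stalks of $j_*\underline M$ are the invariants of $M$ under inertia groups, and these groups have order prime to $p$ by (A).

For a finite quotient $G$ of $\pi$, let $h\colon Z_G\to Z$ be the normalization of $Z$ in the corresponding cover of $X$. As $Z_G$ is normal, $j_*\underline{\F_\ell[G]}=h_*\F_\ell$. As $h$ is finite, it follows that
\begin{equation}\label{eq:regular}
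T^i(\F_\ell[G])=H^i(Z_G,\F_\ell).
\end{equation}
Here right translations of $\F_\ell[G]$ correspond to deck transformations.

\begin{prop}\label{prop:comp}
For every discrete $\F_\ell[\pi]$-module $M$ there are an isomorphism $H^1(\pi,M)\cong T^1(M)$ and an injection $H^2(\pi,M)\hookrightarrow T^2(M)$.
\end{prop}

\begin{proof}
Embed $M$ in the coinduced module $I$ of continuous maps $\pi\to M$, which has $H^i(\pi,I)=0$ for $i>0$. We claim that $T^1(I)=0$. By \eqref{eq:regular}, $T^1(I)$ is a direct sum of copies of $\varinjlim_G H^1(Z_G,\F_\ell)$. A nonzero class in $H^1(Z_G,\F_\ell)$ is given by a connected cyclic \'etale cover $W\to Z_G$ of degree $\ell$. Above the generic points of $D$ this cover is tamely ramified if $\ell\ne p$, and unramified if $\ell=p$. So $W$ restricts to a tame cover of $X$. Hence some $Z_{G'}\to Z_G$ factors through $W$, and the class dies on $Z_{G'}$. This proves the claim.

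Consequently $H^1(\pi,M)$ and $T^1(M)$ are both the cokernel of $I^\pi\to(I/M)^\pi$. Applying this first assertion to the module $I/M$, we get
\[
H^2(\pi,M)\cong H^1(\pi,I/M)\cong T^1(I/M)\hookrightarrow T^2(M),
\]
where the last map is injective because $T^1(I)=0$.
\end{proof}

\section{The part of Theorem~\ref{thm:main} away from $p$}\label{sec:ell}

We now bound $T^2(M)$ for $\ell\ne p$, by the Euler characteristic argument of \cite{ESS22}. Let $X$ be an affine surface, and let $\pi$ be generated by $\delta$ elements. The integer
\[
\chi=\chi_c(X,\F_\ell)=\chi(\bar X,\F_\ell)-\chi(D,\F_\ell)
\]
does not depend on $\ell\neq p$. Indeed, the first term on the right is the self-intersection number of the diagonal of $\bar X$, by the Lefschetz trace formula. The second is $\sum_i(2-2g_i)-\nu$, where the $g_i$ are the genera of the components of $D$ and $\nu$ is the number of its nodes.

\begin{prop}\label{prop:ell}
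For $\ell\neq p$ and every finite $\F_\ell[\pi]$-module $M$, one has $\dim T^2(M)\le(\chi+\delta)\dim M$.
\end{prop}

\begin{proof}
Deligne's theorem \cite[Corollaire~2.7]{Ill81} states that an $\F_\ell$-local system of rank $r$ on $X$ has $\chi_c=r\chi$, provided the inertia groups at all points of $\bar X$ act through groups of order prime to $p$. By (A) it applies to the dual of $\underline M$. So $\sum_i(-1)^i\dim T^i(M)=\chi\dim M$, by Poincar\'e duality. Since $X$ is an affine surface, $T^i(M)=0$ for $i>2$ \cite[XIV, 3.2]{SGA4}. Using Proposition~\ref{prop:comp} we obtain
\[
\dim T^2(M)\le\chi\dim M+\dim H^1(\pi,M).
\]
A $1$-cocycle is determined by its values on generators, so the last term is at most $\delta\dim M$.
\end{proof}

\section{The part of Theorem~\ref{thm:main} at $p$}\label{sec:p}

In this section we finish the proof of Theorem~\ref{thm:main}. Let $X$ be a surface, let $\omega$ be the canonical bundle of $\bar X$, and put
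\[
\sL=\omega(D),\qquad m=\max(0,\deg\sL),\qquad c=\binom{m+2}{2}.
\]
Degrees are taken in the fixed projective embedding of $\bar X$.

\begin{prop}\label{prop:gen}
Let $Y\to X$ be a tame Galois cover with group $G$, and let $h\colon\bar Y\to\bar X$ be the normalization of $\bar X$ in $k(Y)$. Then the $k[G]$-module $H^2(\bar Y,\sO_{\bar Y})$ is generated by $c$ elements.
\end{prop}

\begin{proof}
Since $k[G]$ is self-dual, it suffices to construct $G$-equivariant injections
\[
H^2(\bar Y,\sO_{\bar Y})^\vee\hookrightarrow H^0(\bar Y,h^*\sL)\hookrightarrow k[G]^{c}.
\]

By Serre duality on $\bar X$, the left-hand space is $\Hom(h_*\sO_{\bar Y},\omega)$. As $k(Y)/k(X)$ is separable, any element of it has the form $f\mapsto\Tr(fs)$ for a unique rational section $s$ of $h^*\omega$, and the poles of $s$ are bounded by the different. The different is trivial over $X$. By tameness, it has exponent $e-1$ along a prime divisor of multiplicity $e$ in $h^*D$ \cite[III, Proposition~13]{Ser79}. Since $\bar Y$ is normal, $s$ is thus a regular section of $h^*\sL$. This gives the first injection.

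For the second, fix a closed point $x\in X$. Let $s$ be a nonzero section of $h^*\sL$. Its norm $N(s)=\prod_{g\in G}g^*s$ is a nonzero section of $\sL^{\otimes|G|}$ on $\bar X$. The multiplicity at $x$ of the divisor of $N(s)$ is at most its degree, and $h$ is \'etale over $x$. Therefore
\[
\sum_{y\in h^{-1}(x)}\ord_y s=\ord_xN(s)\le|G|\deg\sL\le |G|\,m .
\]
The sum has $|G|$ terms, so $\ord_ys\le m$ for some $y$. In other words, if $x_m=\Spec(\sO_{X,x}/\mathfrak m_x^{m+1})$, then the restriction map
\[
H^0(\bar Y,h^*\sL)\to H^0(h^{-1}(x_m),h^*\sL)
\]
is injective. The scheme $x_m$ has length $c$ and the cover splits over it, so the target is isomorphic to $k[G]^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:surface} we may take $X$ to be an affine surface. In view of Theorem~\ref{thm:lub} and Propositions~\ref{prop:comp} and~\ref{prop:ell}, we need only show that
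\begin{equation}\label{eq:p}
\dim T^2(M)\le c\dim M
\end{equation}
for every finite $\F_p[\pi]$-module $M$. Choose a finite quotient $G$ of $\pi$ through which it acts on $M$, and put $\Lambda=\F_p[G]$ and $\bar Y=Z_G$.

The $p$-cohomological dimension of $\bar X$ is at most $2$ \cite[X, 5.2]{SGA4}, so $T^2$ preserves surjections. Each element of $M$ defines a homomorphism $\Lambda\to M$, whence a natural map
\begin{equation}\label{eq:tensor}
T^2(\Lambda)\otimes_\Lambda M\to T^2(M).
\end{equation}
It is bijective for free $\Lambda$-modules, hence surjective for all $\Lambda$-modules.

By \eqref{eq:regular} we have $T^2(\Lambda)=H^2(\bar Y,\F_p)$. The space $H^2(\bar Y,\sO_{\bar Y})$ is canonically the direct sum of a part on which Frobenius is bijective and a part on which it is nilpotent. The Artin--Schreier sequence identifies the first part with $H^2(\bar Y,\F_p)\otimes_{\F_p}k$, as it does for any proper $k$-scheme \cite[XXII, \S\S1--2]{SGA7}. So the $k[G]$-module $T^2(\Lambda)\otimes_{\F_p}k$ is a quotient of $H^2(\bar Y,\sO_{\bar Y})$, and hence of $k[G]^c$ by Proposition~\ref{prop:gen}. Now \eqref{eq:tensor} shows that $T^2(M)\otimes_{\F_p}k$ is a quotient of $(M\otimes_{\F_p}k)^c$, which is \eqref{eq:p}.
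\end{proof}

\section{Remarks}\label{sec:rmk}

\subsection{The constant at $p$}
Neither Proposition~\ref{prop:comp} nor \eqref{eq:p} uses that $X$ is affine. For instance, if $X$ is a smooth projective surface with $\deg\omega\le0$, then $\dim H^2(\pi_1(X),M)\le\dim M$ for all finite $\F_p[\pi_1(X)]$-modules $M$. Equality holds for an ordinary abelian surface and $M=\F_p$.

\subsection{Varieties without a good compactification}
We deduce Theorem~\ref{thm:smooth} from Theorem~\ref{thm:main} by means of an alteration. The obstacle, pointed out in \cite[Introduction]{ESS22}, is that a cover may become tame on the alteration without being tame. The following count shows that finitely many relations correct this.

Let a finite group $\Gamma$ act on a projective variety $\bar V$, preserving an open subset $V$. Let $b$ be the total number of connected components of the fixed loci $V^\gamma$ and $\bar V^\gamma$, summed over $\gamma\in\Gamma$. In the claim, all points are closed.

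\begin{claim}\label{claim:count}
Let $1\to H\to G\to\Gamma\to1$ be an extension of finite groups. Let $G$ act on a projective variety $\bar W$, with $\bar W/H=\bar V$ as $\Gamma$-varieties. Assume that the stabilizers in $H$ of the points of $\bar W$ have order prime to $p$, and are trivial over $V$. Then at most $b$ conjugacy classes of $G$ contain an element which
\begin{itemize}
\item[(i)] fixes a point lying over $V$, or
\item[(ii)] has $p$-power order and fixes a point of $\bar W$.
\end{itemize}
\end{claim}

\begin{proof}
We begin with (ii). Let $\gamma\in\Gamma$ have $p$-power order, let $v\in\bar V^\gamma$, and let $w\in\bar W$ lie over $v$. As $H$ is transitive on the fibre over $v$, the stabilizer of $w$ in the preimage of $\langle\gamma\rangle$ is an extension of $\langle\gamma\rangle$ by $H_w$. Its Sylow $p$-subgroups map isomorphically onto $\langle\gamma\rangle$, and are conjugate under $H_w$. Hence the lifts of $\gamma$ which have $p$-power order and fix a point over $v$ form exactly one $H$-conjugacy class $C(v)$.

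The locus where $C(v)$ takes a given value $C$ is the image of the fixed locus of any element of $C$, so it is closed. There are finitely many values, so $C(v)$ is constant on each connected component of $\bar V^\gamma$.

For (i), let $\gamma$ be arbitrary and $v\in V^\gamma$. Each point over $v$ is fixed by a unique lift of $\gamma$. These lifts form one $H$-conjugacy class, which for the same reason is constant on each connected component of $V^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By \cite[Theorem~7.3]{dJ96} there are an alteration $V\to X$, a good compactification $\bar V$ of $V$, and a finite group $\Gamma$ of automorphisms of $\bar V$ preserving $V$, such that $K=k(V)^\Gamma$ is a purely inseparable extension of $k(X)$. Thus $K$ and $k(X)$ have the same absolute Galois group $\sG$.

The compositum $\Omega$ of the function fields of the connected tame covers of $V$ is Galois over $K$, and $E=\Gal(\Omega/K)$ is an extension of $\Gamma$ by $\pi_1^t(V)$. It is finitely presented: to a finite presentation of $\pi_1^t(V)$, given by Theorem~\ref{thm:main}, add lifts of the elements of $\Gamma$, with relations expressing their products and their conjugation action on the generators. Tame covers of $X$ pull back to tame covers of $V$, so the surjection $\sG\to\pi_1^t(X)$ factors through $E$. It remains to show that the kernel of $E\to\pi_1^t(X)$ is generated by finitely many conjugacy classes.

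By \cite[Theorem~4.4]{KS10}, a finite \'etale cover of $X$ is tame if and only if it is tamely ramified along the boundary divisors of every normal compactification of $X$. Together with purity of the branch locus, this shows that the kernel of $\sG\to\pi_1^t(X)$ is generated by
\begin{itemize}
\item[(i)] the inertia groups of the valuations over prime divisors of $X$;
\item[(ii)] the wild inertia groups of the valuations over those boundary divisors.
\end{itemize}
Let $\Sigma\subset E$ be the image of the union of these groups.

Let $G=\Gal(L/K)$, where $L/K$ is finite Galois and $k(V)\subset L\subset\Omega$. Let $\bar W$ be the normalization of $\bar V$ in $L$. By (A), Claim~\ref{claim:count} applies to it. An element of the inertia group of a valuation fixes the centre of the valuation on $\bar W$ and acts trivially on its residue field. It therefore fixes every point in the closure of the centre. In case (i) the centre lies over $V$, because $V\to X$ is proper. In case (ii) the element has $p$-power order in $G$. So the image of $\Sigma$ in $G$ meets at most $b$ conjugacy classes.

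Finitely many pairwise non-conjugate elements of $E$ remain so in some such quotient $G$. Hence $\Sigma$ meets at most $b$ conjugacy classes of $E$, and $\pi_1^t(X)$ is obtained from $E$ by adding at most $b$ relations.
\end{proof}

\end{document}
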